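\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the linearization theorem for planar 3-webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grifone, Muzsnay and Saab showed, using computer algebra, that the
linearizations of an analytic planar $3$-web with nonzero curvature are
governed by algebraic equations involving the derivatives of the curvature
up to order $6$, and that they form at most $15$ projective classes. We give
a proof which can be checked by hand. Beyond the first obstruction only the
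leading terms of the compatibility conditions are needed, and these are the
same for all webs. The proof uses no genericity assumption and gives the
bound $13$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMS1}, and in its detailed version \cite{GMS2}, Grifone, Muzsnay
and Saab reduced the linearizability of a non-parallelizable $3$-web to the
existence of a common root of seven polynomials, of degrees between $15$ and
$24$. Their proof uses Spencer's theory and an elimination carried out with
Maple, whose coefficients fill several pages. Goldberg and Lychagin
\cite{GL} reached the same bound $15$ by another large elimination; see
\cite{Mu} for the disagreement between the two criteria. Agafonov
\cite[\S3, Remark 3]{Ag} later observed that the first compatibility
conditions are quite short, but considered that the rest of the analysis
requires a computer.

The purpose of this note is to prove the theorem without that computation.
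In a frame which treats the three foliations symmetrically, the problem
becomes
\[
  s_{11}=ss_2-K_2,\qquad s_{22}=ss_1+K_1,
\]
where $K$ is the curvature. Give $s$ degree $1$ and $s_1,s_2$ degree $2$.
The leading forms of the compatibility conditions are then monomials and
binomials with \emph{numerical} coefficients. Each is found in one line, and
their only common zero is the origin. This bounds the number of solutions.
It also shows that $s,s_1,s_2$ satisfy \emph{monic} polynomial equations,
from which the criterion follows. Apart from elementary algebra, we use only
the Frobenius theorem and the basic theory of ordinary differential
equations.

\section{The linearizability problem for 3-webs}

A $3$-web $\W$ on a real or complex surface $M$ consists of three pairwise
transverse foliations by curves. It is \emph{linearizable} near a point if
its leaves are straight lines in some chart around that point. Equivalently,
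the leaves are geodesics of a flat torsion-free connection.

Let $\nabla$ be the Chern connection of $\W$, recalled in Section 3, and let
$R$ be its curvature. We use the terminology of \cite{GMS2}. A section $L$
of $S^2T^*\otimes T$ is a \emph{pre-linearization} if the leaves are
unparametrized geodesics of $\nabla+L$. It is a \emph{linearization} if, in
addition, $\nabla+L$ is flat. Two such tensors are in the same \emph{class}
if their difference is $(\xi,\eta)\mapsto\omega(\xi)\eta+\omega(\eta)\xi$
for a $1$-form $\omega$. The pre-linearizations are the sections of a vector
bundle $E$ of rank $3$, and the class of $L$ is recorded by one linear
coordinate $s(L)$ on $E$, its \emph{base}.

Gronwall \cite{Gr} conjectured that there is at most one class of
linearizations when $R\neq0$. Bol \cite{Bol} and Bor\r{u}vka \cite{Bor}
obtained the first bounds, which came down to $16$, and a note of Vaona
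\cite{Va} sketches a proof of the bound $11$. For these older works we rely
on the accounts in \cite{Ag,GMS2,Wa}. The formulation in terms of $L$ is due
to Akivis and Goldberg \cite{Gol}. The following statement is the main
theorem of \cite{GMS2} (Theorem 2.1 there), with $13$ in place of $15$.

\begin{theorem}\label{main}
Let $\W$ be an analytic $3$-web on a real or complex surface, and let $p$ be
a point with $R_p\ne0$. There are a neighborhood $U$ of $p$ and a monic
polynomial $Q(s)$, whose coefficients are analytic on $U$ and are rational
expressions in the components of $R,\nabla R,\dots,\nabla^6R$, such that
every linearization over an open subset of $U$ takes its values in
\[
  \A=\{L\in E|_U\ :\ Q(s(L))=0\}.
\]
Moreover:
\begin{enumerate}
\item $\W$ is linearizable near $p$ if and only if $\A\neq\emptyset$;
\item there are at most $13$ classes of linearizations near $p$.
\end{enumerate}
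\end{theorem}

As in \cite[Theorem 7.1]{GMS2}, the condition $\A\ne\emptyset$ means that
the fibers of $\A$ are nonempty over some nonempty open set. We shall see
that in the complex case a single point of $\A$ is enough. The same holds in
the real case once the non-real branches of $Q=0$ are discarded. The
polynomial $Q$ is constructed explicitly in Section 7.

The base $s$, the reduction to two second order equations and the order in
which the obstructions are derived come from \cite{GMS2}; all that we need
is proved again below. A pair of complex vector fields attached to a real
web was already used by Bol (see \cite[\S2]{GMS2}). The simplification lies
in Sections 6 and 7, which replace the elimination.

\section{Notations and definitions}

We work on a small coordinate ball $U$ around $p$. Functions are complex
valued, and in the real case the tangent bundle is complexified.

Choose nowhere zero analytic vector fields $\xi_0,\xi_1,\xi_2$ tangent to
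the three foliations, real in the real case, with $\xi_0+\xi_1+\xi_2=0$.
They are unique up to a common factor. The Chern connection is the unique
torsion-free connection such that $\nabla\xi_k=\gamma\otimes\xi_k$ for
$k=0,1,2$ and a single $1$-form $\gamma$. Define a frame $e_1,e_2$ by
\[
  \xi_k=\zeta^ke_1+\zeta^{-k}e_2,\qquad \zeta=e^{2\pi i/3},
\]
and put $\gamma_i=\gamma(e_i)$ and $K=-d\gamma(e_1,e_2)$. Then
$\nabla e_i=\gamma\otimes e_i$, so
\begin{equation}\label{bracket}
  [e_1,e_2]=\gamma_1e_2-\gamma_2e_1,\qquad K=e_2\gamma_1-e_1\gamma_2,
  \qquad R(e_1,e_2)=-K\,\mathrm{id}.
\end{equation}
In the real case $e_2=\bar e_1$ and $\bar K=-K$.

A component $f$ of a tensor in this frame has \emph{weight} $w$ if the
tensor has $w$ more covariant than contravariant indices. Its covariant
derivatives
\[
  f_i=\nabla_if=e_if-w\gamma_if
\]
have weight $w+1$. We write $f_{ij}=\nabla_i\nabla_jf$, and so on. The
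weight of $K$ is $2$, and the first formula of \eqref{bracket} is equivalent
to the Ricci identity
\begin{equation}\label{ricci}
  f_{12}-f_{21}=wKf.
\end{equation}

\begin{proposition}\label{prelin}
The pre-linearizations are the tensors
\[
  L(e_1,e_1)=2ae_1+ce_2,\quad L(e_1,e_2)=be_1+ae_2,\quad
  L(e_2,e_2)=ce_1+2be_2,
\]
where $a,b,c$ have weight $1$, with $b=\bar a$ and $c=\bar c$ in the real
case. Two of them are in the same class if and only if they have the same
$c$.
\end{proposition}

\begin{proof}
The leaves are geodesics of $\nabla$. Hence $L$ is a pre-linearization if
and only if the cubic form $L(\xi,\xi)\wedge\xi$ vanishes at
$\xi_0,\xi_1,\xi_2$. For $\xi=xe_1+ye_2$, this means that it equals
$c\,(y^3-x^3)\,e_1\wedge e_2$ for some $c$. Comparing coefficients gives the
stated form. The tensors with $c=0$ are exactly the tensors
$\omega(\xi)\eta+\omega(\eta)\xi$, with $\omega(e_1)=a$ and $\omega(e_2)=b$.
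\end{proof}

\begin{definition}
The base of $L$ is $s=s(L)=-3c$.
\end{definition}

Up to sign, this is the base defined in \cite{GMS2}.

\section{The linearization equations}

\begin{proposition}\label{reduction}
The base of a linearization satisfies
\begin{equation}\label{P}
  s_{11}=ss_2-K_2,\qquad s_{22}=ss_1+K_1.
\end{equation}
Conversely, let $s$ be a solution of \eqref{P} near a point $x$, real in the
real case. Then every $L_0\in E_x$ with base $s(x)$ extends to a unique germ
of linearization with base $s$.
\end{proposition}

\begin{proof}
The matrices $A$ of $L(e_1,\cdot)$ and $B$ of $L(e_2,\cdot)$ are
\[
  A=\begin{pmatrix}2a&b\\c&a\end{pmatrix},\quad
  B=\begin{pmatrix}b&c\\a&2b\end{pmatrix},\quad\text{with}\quad
  [A,B]=\begin{pmatrix}ab-c^2&b^2+ac\\-a^2-bc&c^2-ab\end{pmatrix}.
\]
The connection $\nabla+L$ is flat if and only if
$\nabla_1B-\nabla_2A+[A,B]=K\,\mathrm{id}$, that is,
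\begin{equation}\label{ab}
\begin{aligned}
  a_1&=a^2+bc+c_2, &\qquad a_2&=ab-c^2-\tfrac13K,\\
  b_1&=ab-c^2+\tfrac13K, & b_2&=b^2+ac+c_1.
\end{aligned}
\end{equation}
For given $c$, this system prescribes all first derivatives of $a$ and $b$.
Differentiating it and substituting \eqref{ab}, we find
\begin{align*}
  a_{12}-a_{21}-Ka&=-c_{22}-3cc_1-\tfrac13K_1=\tfrac13(s_{22}-ss_1-K_1),\\
  b_{12}-b_{21}-Kb&=c_{11}+3cc_2-\tfrac13K_2=-\tfrac13(s_{11}-ss_2+K_2).
\end{align*}
The right-hand sides do not contain $a$ or $b$. Both assertions now follow
from \eqref{ricci} and the Frobenius theorem. In the real case
$(\bar b,\bar a)$ solves \eqref{ab} with the same initial value as $(a,b)$,
so $L$ is real.
\end{proof}

Thus the classes of germs of linearizations correspond bijectively to the
germs of solutions of \eqref{P}, real in the real case. From now on we study
all complex valued solutions.

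\section{The first obstruction}

Put $u=s_1$, $v=s_2$ and $m=\frac12(s_{12}+s_{21})$. Their weights are
$2,2,3$.

\begin{lemma}\label{first}
Every solution of \eqref{P} satisfies
\begin{equation}\label{m}
  8Km=Ks^3-6K_2u-6K_1v-\tfrac32(K_{12}+K_{21})s+K_{111}+K_{222}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{P} and \eqref{ricci},
\begin{equation}\label{uv}
  u_1=sv-K_2,\quad u_2=m-\tfrac12Ks,\quad
  v_1=m+\tfrac12Ks,\quad v_2=su+K_1.
\end{equation}
The identities $u_{12}-u_{21}=2Ku$ and $v_{12}-v_{21}=2Kv$ become
\begin{align*}
  m_1&=v^2+(s^2+\tfrac52K)u+\tfrac32K_1s-K_{22},\\
  m_2&=u^2+(s^2-\tfrac52K)v-\tfrac32K_2s+K_{11}.
\end{align*}
Differentiating once more and using \eqref{uv}, we get
\begin{align*}
  m_{12}&=4suv+(s^2-\tfrac52K)(m+\tfrac12Ks)
     -\tfrac72K_2u-\tfrac52K_1v-\tfrac32K_{12}s+K_{111},\\
  m_{21}&=4suv+(s^2+\tfrac52K)(m-\tfrac12Ks)
     +\tfrac52K_2u+\tfrac72K_1v+\tfrac32K_{21}s-K_{222}.
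\end{align*}
Now $m_{12}-m_{21}=3Km$ is \eqref{m}.
\end{proof}

We now use the hypothesis $K(p)\neq0$. Multiplying the $\xi_k$ by $\lambda$
multiplies $K$ by $\lambda^2$. Shrink $U$ and take $\lambda=(K(p)/K)^{1/2}$,
which is real in the real case. After this classical normalization
\cite{BB}, \emph{$K$ is a nonzero constant}, and $\gamma_i=-K_i/2K$. The
components in Theorem \ref{main} refer to this frame.

Let $\OO_n$ be the $\C$-algebra of functions on $U$ generated by the
covariant derivatives of $K$ of order at most $n$, and let
$\OO=\bigcup\OO_n$. Since $\gamma_i\in\OO_1$, we have
$e_i\OO_n\subset\OO_{n+1}$.

Regard $s,u,v$ as indeterminates, and let $\mu\in\OO_3[s,u,v]$ be the
right-hand side of \eqref{m} divided by $8K$. Extend $e_1$ and $e_2$ from
$\OO$ to derivations $X$ and $Y$ of $\OO[s,u,v]$ by
\begin{equation}\label{XY}
\begin{aligned}
  Xs&=u+\gamma_1s,& Xu&=sv-K_2+2\gamma_1u,& Xv&=\mu+\tfrac12Ks+2\gamma_1v,\\
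  Ys&=v+\gamma_2s,& Yu&=\mu-\tfrac12Ks+2\gamma_2u,& Yv&=su+K_1+2\gamma_2v.
\end{aligned}
\end{equation}
They map $\OO_n[s,u,v]$ into $\OO_{n+1}[s,u,v]$ for $n\geq3$. By \eqref{m}
and \eqref{uv}, the map $s\mapsto(s,s_1,s_2)$ identifies the solutions of
\eqref{P} with the triples of functions $\tau=(\tau_s,\tau_u,\tau_v)$ such
that
\begin{equation}\label{S}
  e_1\tau_z=(Xz)(\tau),\qquad e_2\tau_z=(Yz)(\tau)\qquad(z=s,u,v).
\end{equation}
Along a segment, \eqref{S} is an ordinary differential equation which
depends analytically on the endpoints. Hence a solution on a ball is
analytic, and is determined by its value at any one point.

\section{The higher obstructions}

Call $\Phi\in\OO[s,u,v]$ a \emph{relation} if $\Phi(\tau)=0$ for every local
solution $\tau$ of \eqref{S}. For a solution $\tau$ and any polynomial
$\Phi$, the chain rule gives $e_1(\Phi(\tau))=(X\Phi)(\tau)$ and
$e_2(\Phi(\tau))=(Y\Phi)(\tau)$. So the relations form an ideal which is
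stable under $X$ and $Y$. By \eqref{bracket}, it contains the image of
\[
  Z=[X,Y]-\gamma_1Y+\gamma_2X.
\]
Grade $\OO[s,u,v]$ by
\[
  \deg s=1,\qquad \deg u=\deg v=2,
\]
the elements of $\OO$ having degree $0$. Dots will stand for terms of lower
degree.

\begin{lemma}\label{leading}
The following polynomials are relations, with the indicated leading forms:
\begin{alignat*}{2}
  \Psi_1&:=-8Zu&&=8v^2+5s^2u+\cdots,\\
  \Psi_2&:=8Zv&&=8u^2+5s^2v+\cdots,\\
  \Psi_3&:=4X\Psi_1-5s\Psi_2&&=3s^3v+\cdots,\\
  \Psi_4&:=4Y\Psi_2-5s\Psi_1&&=3s^3u+\cdots,\\
  \Psi_5&:=8Y\Psi_1&&=208suv+5s^5+\cdots,\\
  \Psi_6&:=208X\Psi_3-9s\Psi_5&&=33s^6+\cdots.
\end{alignat*}
The coefficients of $\Psi_1,\dots,\Psi_5$ lie in $\OO_5$, and those of
$\Psi_6$ in $\OO_6$.
\end{lemma}

\begin{proof}
They are relations by the remarks above. The assertion on the coefficients
holds because $Zu,Zv\in\OO_4[s,u,v]$. Since $\mu=\frac18s^3+\cdots$,
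formulas \eqref{XY} show that $X$ and $Y$ differ from
\[
  X_0=u\,\partial_s+sv\,\partial_u+\tfrac18s^3\partial_v,\qquad
  Y_0=v\,\partial_s+\tfrac18s^3\partial_u+su\,\partial_v
\]
by derivations which do not raise the degree, while $X_0$ and $Y_0$ are
homogeneous of degree $1$. It is therefore enough to compute
\begin{align*}
  [X_0,Y_0]u&=\tfrac38s^2u-(v^2+s^2u)=-\tfrac18(8v^2+5s^2u),\\
  X_0(8v^2+5s^2u)&=7s^3v+10su^2,\\
  Y_0(8v^2+5s^2u)&=26suv+\tfrac58s^5,\\
  X_0(3s^3v)&=9s^2uv+\tfrac38s^6,
\end{align*}
and to note that exchanging $u$ and $v$ exchanges $X_0$ and $Y_0$.
\end{proof}

\begin{lemma}\label{span}
The $\OO_5$-module $\OO_5[s,u,v]/(\Psi_1,\dots,\Psi_5)$ is generated by the
$14$ monomials
\begin{equation}\label{monomials}
  1,s,\dots,s^6,\qquad u,su,s^2u,\qquad v,sv,s^2v,\qquad uv.
\end{equation}
The $\OO_6$-module $\OO_6[s,u,v]/(\Psi_1,\dots,\Psi_6)$ is generated by the
$13$ of them other than $s^6$.
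\end{lemma}

\begin{proof}
First work in $\C[s,u,v]$ modulo the leading forms. The substitutions
$v^2\equiv-\frac58s^2u$ and $u^2\equiv-\frac58s^2v$ lower the ordinary
degree in $(u,v)$. So every polynomial is congruent to a
$\C[s]$-combination of $1,u,v,uv$. Next,
\[
  s^3u\equiv s^3v\equiv0,\qquad suv\equiv-\tfrac5{208}s^5,\qquad
  s^7\equiv-\tfrac{208}5s^3uv\equiv0.
\]
This leaves the list \eqref{monomials}, and the sixth form removes $s^6$.

Thus a monomial of degree $d$ is a linear combination of listed monomials
plus multiples of the leading forms. As these forms are homogeneous, the
multiples may be taken homogeneous of degree $d$. Replacing each leading
form by the corresponding $\Psi_i$ produces an error of degree less than
$d$. We conclude by induction on $d$.
\end{proof}

\begin{corollary}\label{count}
System \eqref{S} has at most $13$ solutions on $U$.
\end{corollary}

\begin{proof}
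Evaluate the coefficients of $\Psi_1,\dots,\Psi_6$ at $p$. By Lemma
\ref{span}, the resulting polynomials generate an ideal $I$ of codimension
at most $13$ in $\C[s,u,v]$. The values at $p$ of $N$ distinct solutions are
$N$ distinct zeros of $I$. Evaluation at these zeros maps $\C[s,u,v]/I$ onto
$\C^N$, so $N\le13$.
\end{proof}

\begin{corollary}\label{monic}
For each $z\in\{s,u,v\}$ there is a relation $P_z\in\OO_5[z]$ which is monic
in the single variable $z$.
\end{corollary}

\begin{proof}
Let $\mathbf b$ be the column of the monomials \eqref{monomials}. Lemma
\ref{span} gives a $14\times14$ matrix $C_z$ over $\OO_5$ with
$z\mathbf b\equiv C_z\mathbf b$ modulo $\Psi_1,\dots,\Psi_5$. One entry of
$\mathbf b$ is $1$, so for every solution $\tau$ the value of $\tau_z$ at
each point is an eigenvalue of $C_z$. Take $P_z=\det(z\,\mathrm{id}-C_z)$.
\end{proof}

\section{The linearization theorem}

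Since the $P_z$ are monic, solutions cannot escape to infinity. This will
allow us to argue on any convenient ball in $U$ and then return to $p$.

\begin{lemma}\label{extension}
Every germ of solution of \eqref{S} at a point $x_0\in U$ extends to a
solution on $U$.
\end{lemma}

\begin{proof}
Let $\tau$ be the germ. For $x\in U$, consider the ordinary differential
equation induced by \eqref{S} on the segment $x_0+t(x-x_0)$, $0\le t\le1$,
with initial value $\tau(x_0)$. Let $\Omega$ be the set of those $x$ for
which its solution exists up to $t=1$, and let $\tilde\tau(x)$ be the final
value. The set $\Omega$ is open and star-shaped about $x_0$. The map
$\tilde\tau$ is analytic on $\Omega$ and equals $\tau$ near $x_0$, so it
solves \eqref{S} on $\Omega$ by the identity theorem.

If some $x\in U$ were not in $\Omega$, the solution along its segment would
be unbounded on a maximal interval $[0,t_0)$ with $t_0\le1$. But on this
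interval it equals $\tilde\tau(x_0+t(x-x_0))$. Its components are therefore
roots of the monic polynomials $P_z$, whose coefficients are bounded on the
segment. This is a contradiction, so $\Omega=U$.
\end{proof}

We can now construct $Q$. Since $U$ is connected and the web is analytic,
$\OO_n$ is an integral domain; let $F_n$ be its field of fractions. The
derivations $X$ and $Y$ extend by the quotient rule and map $F_5[s,u,v]$
into $F_6[s,u,v]$. Let
\[
  S_z=P_z/\gcd(P_z,P_z')\in F_5[z]
\]
be the monic square-free part of $P_z$, and consider the ideal
\[
  J=(S_z,\ XS_z,\ YS_z\ :\ z=s,u,v)\subset F_6[s,u,v].
\]

\begin{definition}
$Q$ is the monic generator of $J\cap F_6[s]$.
\end{definition}

In other words, $Q$ is the minimal polynomial of $s$ in the finite
dimensional algebra $F_6[s,u,v]/J$, and $Q=1$ if this algebra is zero.
Taking a square-free polynomial in each variable is a standard device of
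elimination theory, associated with Seidenberg.

\begin{proposition}\label{roots}
Let $\sigma^{(1)},\dots,\sigma^{(N)}$ be all the solutions of \eqref{P} on
$U$. Then
\[
  Q(s)=\prod_{j=1}^N\bigl(s-\sigma^{(j)}\bigr).
\]
\end{proposition}

\begin{proof}
The discriminants of the $S_z$ are nonzero elements of $F_5$. So there is a
ball $V\subset U$ on which each $S_z$ has analytic coefficients and splits
into linear factors, with analytic roots which are distinct at every point.
Let $\Gamma$ be the finite set of triples $\tau$ of functions on $V$ such
that each $\tau_z$ is one of these roots of $S_z$. Every solution of
\eqref{S} on $V$ belongs to $\Gamma$, because the relation $P_z$ divides a
power of $S_z$.

For any $\tau\in\Gamma$, differentiating $S_z(\tau_z)=0$ gives
\begin{align*}
  (XS_z)(\tau)&=S_z'(\tau_z)\,\bigl((Xz)(\tau)-e_1\tau_z\bigr),\\
  (YS_z)(\tau)&=S_z'(\tau_z)\,\bigl((Yz)(\tau)-e_2\tau_z\bigr).
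\end{align*}
As $S_z'(\tau_z)\neq0$, the zeros of $J$ in $\Gamma$ are exactly the
solutions of \eqref{S} on $V$. By Lemma \ref{extension}, their first
components are the restrictions of the $\sigma^{(j)}$.

Let $F\supset F_6$ be the field of fractions of the ring of analytic
functions on $V$. By Lagrange interpolation, evaluation identifies
$F[s,u,v]/(S_s,S_u,S_v)$ with the algebra of all maps $\Gamma\to F$. Hence
$F\otimes_{F_6}(F_6[s,u,v]/J)$ is the algebra of $F$-valued maps on the set
of zeros of $J$ in $\Gamma$. In this algebra the minimal polynomial of $s$
is $\prod_j(s-\sigma^{(j)})$. Minimal polynomials do not change under
extension of the ground field. So the formula holds on $V$, and then on $U$
by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coefficients of $Q$ lie in $F_6$ by definition, and they are analytic on
$U$ by Proposition \ref{roots}. By Proposition \ref{reduction} and Lemma
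\ref{extension}, the base of a linearization coincides locally with one of
the $\sigma^{(j)}$. Hence every linearization takes its values in $\A$. The
base determines the class, and $N\le13$ by Corollary \ref{count}. This
proves (2) and the necessity in (1).

For the sufficiency, suppose first that $M$ is complex. If $\A$ contains a
point, then $N\geq1$. Proposition \ref{reduction} then gives a linearization
near $p$ with base $\sigma^{(1)}$.

Suppose now that $M$ is real. Conjugation exchanges the two equations
\eqref{P}, so it permutes the $\sigma^{(j)}$; in particular $Q$ is real. If
the fibers of $\A$ are nonempty over an open set, choose a point $x$ in this
set at which the values $\sigma^{(j)}(x)$ are distinct. One of them is real.
The corresponding $\sigma^{(j)}$ has the same value at $x$ as its conjugate,
so it equals its conjugate. Proposition \ref{reduction} again gives a
linearization near $p$.
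\end{proof}

\noindent\textsc{Remarks.}
1. In the real case, let $\A'\subset\A$ be defined by the factor of $Q$
which corresponds to the real $\sigma^{(j)}$. It agrees with $\A$ wherever
the discriminant of $Q$ is nonzero. In the complex case put $\A'=\A$. By
Proposition \ref{reduction}, $\A'$ is exactly the set of values of germs of
linearizations, and $\W$ is linearizable near $p$ as soon as $\A'$ contains
one point.

\smallskip

2. The $\Psi_i$ and the $P_z$ are given by the same formulas for all webs,
starting from \eqref{m} and \eqref{XY}. One passes from them to $Q$ by
Euclid's algorithm, one differentiation and linear algebra. The course of
this procedure depends on the web only through which of the functions
encountered vanish identically. The polynomial $Q$ plays the role of the
radical $\mathrm{Rad}(Q_1,\dots,Q_7)$ of \cite{GMS2}; the seven polynomials
themselves are not needed.

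\smallskip

3. In the complex case the number of classes of linearizations is exactly
$\deg Q$. The \textbf{Gronwall conjecture}, which we do not prove, is then
the inequality $\deg Q\le1$.

\medskip

\noindent\textbf{Example.}
Formulas \eqref{P} and \eqref{m} do not require $K$ to be constant, and they
can be tested on the web defined on $\{x\neq0\}\subset\C^2$ by the frame
\[
  e_1=-(\tfrac12x+x^2)\partial_x+\partial_y,\qquad
  e_2=-(\tfrac12x-x^2)\partial_x-\partial_y.
\]
Here $\gamma_1=-\gamma_2=x$, $K=-x$, $K_1=\frac12x+3x^2$ and
$K_2=\frac12x-3x^2$. The function $s=1$ has $u=-x$, $v=x$, $m=-3x^2$ and
solves \eqref{P}, so the web is linearizable. One finds
$K_{12}+K_{21}=-\frac12x+30x^3$ and $K_{111}+K_{222}=\frac14x+105x^3$, and
both sides of \eqref{m} equal $24x^3$.

\end{document}
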